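\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sJ}{\mathsf{J}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sh}{sh}

\title[The holomorphic $P=W$ identity]{The holomorphic $P=W$ identity for acyclic cluster varieties}
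\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every acyclic cluster variety of full rank and even dimension is diffeomorphic to the total space of a K\"ahler holomorphic Lagrangian fibration, in such a way that the weight filtration goes to the perverse filtration. Both conditions are necessary. This extends Zhang's theorem on cluster surfaces and elliptic fibrations to all dimensions. For the remaining acyclic cluster varieties, which may be singular, we prove the $P=W$ identity for a real torus fibration.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Perverse filtrations}
Let $h:Y\to B$ be a proper map to a manifold, and suppose that $Rh_*\Q$ is constructible for a Whitney stratification of $B$. An integer valued function $\mathfrak p$ on the strata $i_S:S\to B$ defines a $t$-structure \cite[2.1]{BBD}. A complex $\cF$ lies in ${}^{\mathfrak p}D^{\le0}$ if every $i_S^*\cF$ lives in degrees $\le\mathfrak p(S)$, and in ${}^{\mathfrak p}D^{\ge0}$ if every $i_S^!\cF$ lives in degrees $\ge\mathfrak p(S)$. We take for $\mathfrak p$ one of the two middle perversities $\lfloor c/2\rfloor$ and $\lceil c/2\rceil$, where $c$ is the real codimension of $S$. The perverse filtration of $h$ is
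\[
P_kH^j(Y;\Q)=\im\{H^j(B,{}^{\mathfrak p}\tau_{\le k}Rh_*\Q)\to H^j(Y;\Q)\}.
\]
For a holomorphic map with equidimensional fibers the two choices agree, and they give the filtration used in \cite{dCHM,Z1}.

\subsection{The $P=W$ identities}
Let $X$ be a complex algebraic variety and $f:X\to Y$ a homeomorphism. One says that the $P=W$ identity holds if
\begin{equation}\label{PW}
f^*P_kH^*(Y;\Q)=W_{2k}H^*(X;\Q)=W_{2k+1}H^*(X;\Q)\quad\text{for all }k.
\end{equation}
For character varieties and Hitchin fibrations in type $\mathrm{GL}_n$, this was conjectured in \cite{dCHM} and proved in \cite{MS,HMMS}. Lam and Speyer \cite{LS1} found that many cluster varieties share the curious hard Lefschetz property of character varieties. Zhang \cite{Z1} then showed that every $2$-dimensional cluster variety is diffeomorphic to an elliptic fibration over a disk which satisfies \eqref{PW}.

Harder \cite{Ha} extended this to complements of nodal anticanonical curves in rational surfaces. In higher dimensions, holomorphic $P$ sides were obtained by Dancso, McBreen and Shende \cite{DMS} for Hausel--Proudfoot varieties, and by Zhang \cite{Z2} for even-dimensional isolated cluster varieties of full rank. Here ``isolated'' means that there are no arrows between mutable vertices. These fibrations are subquotients of products of elliptic fibrations, and their monodromy is abelian.

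We treat all acyclic cluster varieties. This class contains the surfaces of \cite{Z1}, the isolated cluster varieties, and all cluster varieties of finite type. Exchange matrices may be skew-symmetrizable, and a variable whose column is zero is counted as frozen.

\begin{theorem}[Theorem \ref{main}]\label{A}
Let $X$ be an acyclic cluster variety of dimension $N$. The following are equivalent.
\begin{enumerate}
\item $X$ has full rank and $N$ is even.
\item $X$ is smooth, and \eqref{PW} holds for some diffeomorphism $f:X\to Y$ and some proper equidimensional holomorphic map $h:Y\to B$ from a K\"ahler manifold onto a complex manifold.
\item As in (2), and in addition $Y$ is holomorphic symplectic, $h$ is a Lagrangian fibration with a section, its smooth fibers are abelian varieties, and $B\subset\C^{N/2}$ is a bounded pseudoconvex domain diffeomorphic to a ball.
\end{enumerate}
\end{theorem}

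In dimension $2$, Zhang proves \eqref{PW} for \emph{every} diffeomorphism. We show that this part of his theorem fails in each even dimension $N\ge4$, whatever the $P$ side is (Proposition \ref{any}).

When (1) fails, one has to give up the complex structure. Zhang conjectures that every cluster variety satisfies \eqref{PW} for a real Lagrangian fibration over $\R^N$ \cite[Section 1.2]{Z3}. Outside the full rank case, he proves this for isolated cluster varieties of dimension $3$. Our second result needs no condition on the rank, the dimension or the singularities.

\begin{theorem}[Theorem \ref{real}]\label{B}
Let $X$ be an acyclic cluster variety of dimension $N$. There is a proper map $h:X\to\R^N$, which is an $N$-torus bundle outside a subset of codimension $2$, such that \eqref{PW} holds with $f=\mathrm{id}$ for both middle perversities. If $X$ is isolated, one can take the fibration of \cite{Z3}.
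\end{theorem}

Both theorems are proved for an arbitrary seed, with $X$ the quasi-affine variety defined in Section \ref{defs}. In full rank, this $X$ is a smooth model of the upper cluster algebra up to codimension $2$. We do not obtain the affine cluster variety itself for general non-acyclic seeds. We also do not treat the intersection cohomology part of Zhang's conjecture, and we do not claim that the real fibration of Theorem \ref{B} is Lagrangian when $X$ is not isolated.

The main work is the construction of $Y$. Its local models are reductions of products of Tate curves, as in \cite{DMS}. Vanishing cycles of adjacent vertices intersect, so these models have to be glued. We encode the periods by Lagrangian maps to a symplectic vector space, as in special K\"ahler geometry \cite{Fr}, and we put the discriminant very close to the boundary of $B$. The gluing then becomes a small deformation of a Stein manifold, and such deformations are trivial. A perfect matching, read off from a Pfaffian, lets us choose $B$ pseudoconvex and $Y$ diffeomorphic to $X$. Finally, both filtrations are kernels of restriction maps. On the $W$ side this comes from the stratification by anticliques of Lam and Speyer \cite{LS2}. On the $P$ side we adapt the flag description of de Cataldo and Migliorini \cite{dCM}.

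\section{Cluster varieties and weight filtrations}
This section describes the $W$ side.

\subsection{Definitions}\label{defs}
Let $\Lambda=\Z^N$, with basis $e_1,\dots,e_N$, and let $\Gamma\subset\{1,\dots,N\}$ be the set of mutable indices. An exchange matrix is an integer matrix $(b_{ji})$, with $1\le j\le N$ and $i\in\Gamma$, for which there are positive integers $c_i$ such that $c_ib_{ji}=-c_jb_{ij}$ for $i,j\in\Gamma$. We view the columns as linear forms $b_i(t)=\sum_jb_{ji}t_j$. \emph{Full rank} means that they are linearly independent.

For $i,j\in\Gamma$ write $i\sim j$ if $b_{ji}\ne0$. An \emph{anticlique} is a subset of $\Gamma$ containing no pair $i\sim j$. The letters $I,J,L$ always denote anticliques, and $\rk I$ is the rank of $(b_i)_{i\in I}$.

Let $X$ be the variety of points $(x,x')\in\C^N\times\C^\Gamma$ such that $\{j\mid x_j=0\}$ is an anticlique and
\begin{equation}\label{exch}
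x_ix_i'=\prod_jx_j^{\max(b_{ji},0)}+\prod_jx_j^{\max(-b_{ji},0)},\qquad i\in\Gamma .
\end{equation}
If $b_i=0$, then $x_ix_i'=2$, and freezing $i$ does not change $X$. So we always assume that no column is zero.

\begin{remark}
Suppose that the seed is acyclic. The cluster variety is then cut out by \eqref{exch}, with the frozen variables inverted \cite[Corollary 1.21]{BFZ}. It equals $X$, because the anticlique condition is automatic \cite{Mu}. Indeed, if $x_i=x_j=0$ and $b_{ij}>0$, the $j$-th equation gives an index $k$ with $x_k=0$ and $b_{jk}>0$, and repeating this produces an oriented cycle.

For any seed of full rank, the charts below show that $X$ is smooth and that the initial torus and its neighbors cover $X$ up to codimension $2$. So $\mathcal O(X)$ is the upper bound of \cite{BFZ}, which equals the upper cluster algebra in full rank.
\end{remark}

The open sets $X_I=\{x_j\ne0\text{ for }j\notin I\}$ cover $X$, and $X_I\cap X_J=X_{I\cap J}$. Dividing $x_i'$ by the second monomial in \eqref{exch}, we get
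\[
X_I=\{(x,\check x)\in\C^N\times\C^I\mid x_i\check x_i=1+x^{b_i}\ (i\in I),\ x_j\ne0\ (j\notin I)\}.
\]
For $i\in I$ the monomial $x^{b_i}=\prod_jx_j^{b_{ji}}$ involves only the $x_j$ with $j\notin I$. In the torus of these variables, let $T_I$ be the locus $\{x^{b_i}=-1,\ i\in I\}$. It is a possibly empty disjoint union of translated subtori.

\subsection{The weight filtration}
Put $X^p=\bigcup_{|I|\le p}X_I$, which is empty for $p<0$.

\begin{proposition}\label{weight}
We have
\begin{equation}\label{graded}
H^j(X^p,X^{p-1})\cong\bigoplus_{|I|=p}H^{j-2p}(T_I)(-p)
\end{equation}
and
\[
W_{2k}H^j(X)=W_{2k+1}H^j(X)=\ker\{H^j(X)\to H^j(X^{j-k-1})\}.
\]
\end{proposition}

\begin{proof}
Let $\C^*$ act on $X_I$ with weight $1$ on $x_i$ and $-1$ on $\check x_i$, for $i\in I$. The fixed locus is $T_I$. The attracting and repelling loci are $S_I^+=\{\check x_i=0,\ i\in I\}$ and $S_I^-=\{x_i=0,\ i\in I\}$, and both are isomorphic to $\C^I\times T_I$. Braden's hyperbolic localization theorem \cite[Theorem 1]{Br}, applied to the constant sheaf of $X_I$ on the smooth ambient space, says that the restriction
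\[
H^j_{S_I^-}(X_I)\to H^j_{T_I}(S_I^+)=H^{j-2|I|}(T_I)(-|I|)
\]
is an isomorphism. (In full rank this is the Thom isomorphism.) Since $X^p\setminus X^{p-1}$ is the disjoint union of the $S_I^-$ with $|I|=p$, we get \eqref{graded}.

The right side of \eqref{graded} is pure of weight $2(j-p)$. So $H^j(X,X^p)$ has weights $\le2(j-p-1)$ and $H^j(X^p)$ has weights $\ge2(j-p)$. Now take $p=j-k-1$ in the exact sequence of the pair $(X,X^p)$.
\end{proof}

\subsection{The symplectic form}
\begin{lemma}\label{form}
Suppose that the exchange matrix has full rank and $N=2d$. After rescaling the $c_i$, there is a nondegenerate integral skew form $\omega$ on $\Lambda$ with $\omega(e_i,\cdot)=c_ib_i$ for $i\in\Gamma$. After renumbering the basis, the following hold.
\begin{enumerate}
\item For each $k$, $\omega(e_{2k-1},e_{2k})>0$ and $\omega$ is nondegenerate on $\langle e_1,\dots,e_{2k}\rangle$.
\item There is a path of nondegenerate real skew forms from $\omega$ to $\omega_1=\sum_ke_{2k-1}^*\wedge e_{2k}^*$, along which the zero entries of $\omega$ remain zero.
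\end{enumerate}
\end{lemma}

\begin{proof}
Take any rational skew form with $\omega(e_i,\cdot)=c_ib_i$. By full rank its radical meets $\langle e_i\rangle_{i\in\Gamma}$ trivially, so it has a complement containing these $e_i$. The radical has even dimension. Add a symplectic form on it, extended by zero on the complement, and clear denominators.

Let $\Pf_k$ be the Pfaffian of the first $2k$ rows and columns. In the expansion of $\Pf_d$ along the last row, some term has the sign of $\Pf_d$. Renumber so that this term is $\omega(e_{N-1},e_N)\Pf_{d-1}$, with $\omega(e_{N-1},e_N)>0$. Shrink the other entries of the last row and column linearly to zero. The Pfaffian moves affinely between two numbers of the same sign. Then do the same for row and column $N-1$, which leaves the Pfaffian unchanged. Continue with the first $N-2$ indices, and finally rescale the remaining entries.
\end{proof}

\section{Torus fibrations and perverse filtrations}
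In this section we build torus fibrations over $\R^N$ and compute their perverse filtrations. They will connect the two sides of the $P=W$ identity.

\subsection{The basic surface}\label{basic}
Put $\T=\R/\Z$ and fix $\gamma>0$. Let $\T$ act on
\[
M=\{(u,v,y)\in\C^2\times\C^*\mid uv=1+y\}
\]
with weights $(1,-1,0)$. With $\nu=|u|^2-|v|^2$, the map $(\nu,y)$ identifies $M/\T$ with $\R\times\C^*$; compare \cite[Section 4]{Z1}. Near $y=-1$ write $\log(-y)=2g(y)^2(1+y)$, with $g$ holomorphic and nonzero. Choose a smooth function $F(\nu,y)$ which is an increasing diffeomorphism of $\R$ for each $y$, and satisfies
\[
F=\gamma|g(y)|^2\nu\ \text{ near }(0,-1),\qquad F=\log|u|\ \text{ where }|u|\ge e^{1/4}.
\]
Such functions exist locally in $y$, and we patch them by a partition of unity in $y$. Put
\[
a=F-\ii\gamma\log|y|,\qquad \mu=\arg(y)/2\pi,
\]
where $\ii=\sqrt{-1}$. The map $(a,\mu):M\to\C\times\T$ has the following properties.
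\begin{enumerate}
\item[(M1)] It is proper. It is a principal $\T$-bundle away from $o=(0,\frac12)$, and the fiber over $o$ is one point.
\item[(M2)] Near this point there are smooth coordinates $(u_1,u_2)\in\C^2$, of weights $(1,-1)$, in which
$\bigl(a/\gamma,\,2\pi(\tfrac12-\mu)\bigr)=(2u_1u_2,\,|u_1|^2-|u_2|^2)$.
\item[(M3)] It has a smooth section $\varsigma$ over $\{\re a\ge\frac14\}$, given by $u=e^{\re a}$.
\end{enumerate}
To check (M2), let $(H_1+\ii H_2,H_3)$ be the Hopf map on its right side, evaluated at $(gu,gv)$. The left side is $(H_3-\ii H_1,-H_2)$. This differs from the Hopf map by an element of $\mathrm{SO}(3)$, which lifts to a $\T$-equivariant real linear automorphism of $\C^2$.

\subsection{The global model}
A family of real linear forms $\ell=(\ell_i)_{i\in\Gamma}$ on $\R^N$ is \emph{admissible} if for every anticlique $I$ we have $\ell_i(e_j)=0$ for $i,j\in I$, and $(\ell_i)_{i\in I}$ has rank $\rk I$. For example, $\gamma b=(\gamma b_i)$ is admissible. Fix a smooth nondecreasing function $\beta$ with $\beta(s)=0$ for $s\le\frac12$ and $\beta(s)>s-\frac34$ for all $s$. For $t\in\R^N$ and $i\in\Gamma$ put
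\[
r_i(t)=1+\sum_{j\sim i}\beta(t_j),\qquad a_i(t)=r_i(t)-t_i+\ii\ell_i(t).
\]
The set
\[
I(t)=\{i\in\Gamma\mid t_i\ge r_i(t)-\tfrac14\}=\{i\in\Gamma\mid \re a_i(t)\le\tfrac14\}
\]
is an anticlique, since $i\in I(t)$ and $j\sim i$ imply $t_i>t_j$. So the open sets $U_I=\{t\mid I(t)\subset I\}$ cover $\R^N$, and $U_I\cap U_J=U_{I\cap J}$. Define
\begin{equation}\label{model}
Z_I=\{(t,\theta,m)\in\R^N\times\T^N\times M^I\mid a(m_i)=a_i(t),\ \mu(m_i)=b_i(\theta)\}/\T^I,
\end{equation}
where $\zeta\in\T^I$ sends $(\theta,m_i)$ to $(\theta-\zeta,\zeta_i\cdot m_i)$. Let $h_I:Z_I\to\R^N$ be the projection. For $J\subset I$ we identify $Z_J$ with $Z_I$ over $U_J$ by setting
\begin{equation}\label{glue}
m_i=\varsigma(a_i(t),b_i(\theta)),\qquad i\in I\setminus J.
\end{equation}
Gluing the spaces $h_I^{-1}(U_I)$ gives a proper map
\[
h:Z(\ell)\to\R^N .
\]

Put $D_I=\{a_i=0,\ i\in I\}$. We stratify $\R^N$ by the sets $D_I^\circ$ on which exactly the $a_i$ with $i\in I$ vanish. Over the open stratum, $h$ is an $N$-torus bundle. The functions
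\begin{equation}\label{coords}
\re a_i\ \ (i\in I),\qquad t_j\ \ (j\notin I)
\end{equation}
are global coordinates on $\R^N$, centered at $1_I=\sum_{i\in I}e_i$. In them each $D_J$ with $J\subset I$ is a linear subspace of codimension $|J|+\rk J$. In particular the stratification is Whitney.

In full rank, $(t,\theta)\mapsto(a_i(t),b_i(\theta))_{i\in I}$ is a submersion, so $Z(\ell)$ is a smooth manifold. By (M1), the image of $dh$ at any point over $D_I^\circ$ then contains the tangent space of $D_I$.

\subsection{A cubical skeleton}\label{skeleton}
Let $K_I=\sum_{i\in I}[0,1]e_i\subset U_I$, and put
\[
K^p=\bigcup_{|I|\le p}K_I,\qquad K=\bigcup_IK_I,\qquad A^p=h^{-1}(K^p),\qquad A=h^{-1}(K).
\]
On $K_I$ we have $a_i=1-t_i$ for $i\in I$. So the spaces $A^p$ and $A$ do not depend on $\ell$.

We will also use some convex neighborhoods of $K$. Let
\[
\rho(t)=|t|^2+\sum_{i\sim j,\ i<j}\bigl((t_i+t_j)^{2n}+(t_i-t_j)^{2n}\bigr),\qquad G=\{\rho<N^2+1\}.
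\]
Then $\rho$ has positive definite Hessian and $K\subset G$. We fix $n$ so large that $|t_i|+|t_j|<\frac98$ on $\overline G$ whenever $i\sim j$. It follows that
\begin{equation}\label{affine}
a_i=1-t_i+\ii\ell_i\quad\text{on }G\cap\{t_i>\tfrac23\}.
\end{equation}
For $0<\eta\le\infty$ put $G_\eta=\{t\in G\mid t_i<1+\eta\text{ for }i\in\Gamma\}$.

\begin{lemma}\label{crit}
Let $\varrho$ be a smooth function on an open subset of $\R^N$ with $t_j\partial_j\varrho\ge0$ for all $j$. The restriction of $|t|^2+\varrho$ to $D_I$ has no critical point other than $1_I$.
\end{lemma}

\begin{proof}
Let $t\in D_I$ and $t'=(t_j)_{j\notin I}$. Replacing $t'$ by $\lambda t'$, and $t_i$ by $r_i(\lambda t')$ for $i\in I$, gives a curve in $D_I$. At $\lambda=1$ each $\dot t_j$ is a nonnegative multiple of $t_j$. The derivative of our function is therefore at least $2|t'|^2$, and $t'=0$ only at $1_I$.
\end{proof}

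We use two standard facts about a complex of sheaves $\cG$.
\begin{enumerate}
\item[(S1)] On an open or compact convex set, suppose that the cohomology sheaves of $\cG$ are locally constant along the open rays from one of its points. Then restriction to that point is an isomorphism on cohomology.
\item[(S2)] Let $C_I\subset O_I$ be compact and open sets, with $C_I\cap C_J=C_{I\cap J}$ and $O_I\cap O_J=O_{I\cap J}$. If every $H^*(O_I,\cG)\to H^*(C_I,\cG)$ is an isomorphism, then by Mayer--Vietoris the same holds for the unions over any family of anticliques.
\end{enumerate}

\begin{lemma}\label{retract}
Let $O$ be $G_\eta$ or $\R^N$, and let $\cG$ be a complex on $O$ which is constructible for our stratification. Then $H^*(O,\cG)\cong H^*(K,\cG)$.
\end{lemma}

\begin{proof}
The convex sets $O_I=\{t\in G_\eta\mid t_j<\frac34\text{ for }j\in\Gamma\setminus I\}$ cover $G_\eta$, and $K_I\subset O_I$. By \eqref{affine}, the strata in $O_I$ are defined by affine subspaces through $1_I$. So (S1) and (S2) prove the lemma for $G_\eta$, and in particular for $G=G_\infty$. By Lemma \ref{crit}, the proper function $\rho$ has no stratified critical point outside $G$. Hence $H^*(\R^N,\cG)\cong H^*(G,\cG)$.
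\end{proof}

\subsection{The perverse filtration}
Here it is harmless to use real coefficients. Put $\delta_J=\R_{D_J}[-|J|]$.

\begin{lemma}\label{local}
The complex $Rh_{I*}\R$ is constructible for the arrangement $(D_J)_{J\subset I}$. Each of its perverse cohomology sheaves is an iterated extension, in the derived category, of the $\delta_J$ with $J\subset I$.
\end{lemma}

\begin{proof}
In this proof the strata $D_L^\circ$ are those of the arrangement $(D_J)_{J\subset I}$. Let $T'=\T^N/\T^I$ and $T'_J=\{\theta\in T'\mid b_i(\theta)=\frac12,\ i\in J\}$. Factor $h_I$ as
\[
Z_I\xrightarrow{\ \varpi\ }\R^N\times T'\xrightarrow{\ \mathrm{pr}\ }\R^N.
\]
The map $\varpi$ is a fiber product of pullbacks of $M\to\C\times\T$. By (M1) and the K\"unneth formula,
\[
R^m\varpi_*\R=\bigoplus_{J\subset I,\ |J|=m}\mathcal E_J,
\]
where $\mathcal E_J$ is the constant sheaf on the complement of $\bigcup_{i\in J}D_{\{i\}}\times T'_{\{i\}}$, extended by zero. Resolve $\mathcal E_J$ by the constant sheaves on $D_L\times T'_L$, for $L\subset J$. The cohomology of $T'_L$ is represented by the translation invariant forms on its components, and these are preserved by restriction. Therefore
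\[
R\mathrm{pr}_*\mathcal E_J\cong\bigoplus_l\cC_{J,l}[-l],\qquad\text{where}\quad
\cC_{J,l}^{\,p}=\bigoplus_{L\subset J,\ |L|=p}H^l(T'_L)\otimes\R_{D_L}.
\]
The complex $\cC_{J,l}$ is an iterated extension of the $\delta_L$ with $L\subset J$. This proves constructibility. We claim that along $D_L^\circ$
\begin{equation}\label{bounds}
i^*\cC_{J,l}\text{ lives in degrees }\le\rk L,\qquad i^!\cC_{J,l}\text{ lives in degrees }\ge|L|.
\end{equation}
The second bound holds for every $\delta_{L'}$, because $D_L$ has codimension at least $|L|-|L'|$ in $D_{L'}$ when $L'\subset L$. For the first, split $T'\cong T_1\times T_2$ so that $\dim T_1=\rk L$ and the $b_i$ with $i\in L$ factor through $T_1$. The stalk of $\mathcal H^p(\cC_{J,l})$ is then a sum of direct summands of the groups $H_c^{p+l'}$, $l'\ge0$, of the open set $\{b_i\ne\frac12,\ i\in J\cap L\}\subset T_1$. These vanish for $p>\rk L$.

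By \eqref{bounds}, $\cC_{J,l}$ is perverse for both middle perversities, and also for the perversity $\mathfrak q(D_L^\circ)=|L|$. The truncations of $R\varpi_*\R$ give a spectral sequence of $\mathfrak q$-perverse sheaves converging to ${}^{\mathfrak q}\mathcal H^*(Rh_{I*}\R)$. Its $m$-th column consists of the $\cC_{J,l}$ with $|J|=m$. It suffices to show that it degenerates. The sheaves ${}^{\mathfrak q}\mathcal H^k(Rh_{I*}\R)$ are then extensions of the $\cC_{J,l}$, so they are also the cohomology sheaves for the middle perversities.

Suppose that $\mathcal N\ne0$ is the image of the first nonzero differential. Choose $L$ minimal such that $\mathcal N$ has a nonzero stalk at some $t\in D_L^\circ$. Near $t$, $\mathcal N$ is a sum of copies of $\delta_L$. The stalk at $t$ in degree $|L|$ is a right exact functor on $\mathfrak q$-perverse sheaves, so \eqref{bounds} forces $\rk L=|L|$. Near $t$ the strata are thus pulled back from the coordinate strata of $\C^L$, and the $\delta_J$ with $J\subset L$ are distinct simple objects. The circle bundles indexed by $I\setminus L$ are trivial over a neighborhood of $\{t\}\times T'$. So near $t$ the spectral sequence is a sum of shifted copies of the one formed with the indices in $L$ alone. In the latter, $\delta_L$ is a composition factor of the column $m=|L|$ only. It cannot occur in the image of a differential, which is a contradiction.
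\end{proof}

\begin{proposition}\label{perverse}
Let $O$ be $G_\eta$ or $\R^N$, and let $Y=h^{-1}(O)\subset Z(\ell)$. The perverse filtration of $Y\to O$ is
\[
P_kH^j(Y)=\ker\{H^j(Y)\to H^j(A^{j-k-1})\}.
\]
\end{proposition}

\begin{proof}
The set $K^p\setminus K^{p-1}$ is the disjoint union of the half-open cubes $(0,1]^I$ with $|I|=p$. For $J\subset I$, the space $H^*_c((0,1]^I,\delta_J)$ vanishes unless $J=I$, and then it lies in degree $p$. Let $\mathcal P$ be a perverse cohomology sheaf of $\cF=Rh_*\R$. Lemma \ref{local} shows that $H^j(K^p,K^{p-1};\mathcal P)=0$ for $j\ne p$. So $H^j(K^p,\mathcal P)=0$ for $j>p$, and $H^j(K,K^p;\mathcal P)=0$ for $j\le p$. For $p=j-k-1$ this gives
\[
H^j(K^p,{}^{\mathfrak p}\tau_{\le k}\cF)=0,\qquad H^j(K,K^p;{}^{\mathfrak p}\tau_{>k}\cF)=0 .
\]
Hence both $H^j(K^p,\cF)$ and $H^j(K,{}^{\mathfrak p}\tau_{>k}\cF)$ inject into $H^j(K^p,{}^{\mathfrak p}\tau_{>k}\cF)$. The maps from $H^j(K,\cF)$ to these two groups therefore have the same kernel. By Lemma \ref{retract}, $H^j(K,\cF)=H^j(Y)$, and the two kernels are the two sides of the formula.
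\end{proof}

\section{Construction of Lagrangian fibrations}\label{holo}
In this section the exchange matrix has full rank, $N=2d$, and $\omega$ is as in Lemma \ref{form}. We use the admissible family $\ell_i^1=\omega_1(e_i,\cdot)$. We will put a complex structure on the part of $Z(\ell^1)$ over $G_\eta$, for suitable small $\gamma$ and $\eta$.

\subsection{The Tate curve}
Let $\widetilde E$ be the usual toric extension of $\{0<|q|<1\}\times\C^*$, with coordinates $(q,p)$, over the unit disk. It is covered by the chart
\[
\{(u,v)\in\C^2\mid|uv|<1\},\qquad u=p,\quad v=q/p,
\]
and its translates under the powers of $\sh(q,p)=(q,qp)$. The quotient $E=\widetilde E/\sh^\Z$ is the elliptic fibration of type $I_1$. We let $\zeta\in\C/\Z$ act by $p\mapsto e^{2\pi\ii\zeta}p$. For $0<\epsilon<\frac14$ we identify the unit disk with the half-plane $\{\re a>-\epsilon/2\}$ by
\[
q=\frac a{a+\epsilon}.
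\]
For $\re a>0$ we have $q=e^{2\pi\ii\tau(a)}$, where
\begin{equation}\label{tau}
\tau(a)=-\frac1{2\pi\ii}\log\Bigl(1+\frac\epsilon a\Bigr).
\end{equation}

\begin{lemma}\label{tate}
There are a $\T$-invariant smooth function $\mu:\widetilde E\to\R$ with $\mu\circ\sh=\mu+1$, and a $\T$-invariant closed real $(1,1)$-form $\omega_E$ on $E$, with the following properties.
\begin{enumerate}
\item $\omega_E$ is positive on $\ker dq$, and its contraction with the generator of $\T$ is $d\mu$.
\item Over $\{\re a\ge\frac14\}$ the formula $p=e^{2\pi\ii\mu\tau(a)}$ defines a section $\varsigma$ of $(a,\mu):E\to\C\times\T$, and $\varsigma^*\omega_E=0$.
\item For $\gamma=\epsilon/2\pi$ there is a $\T$-equivariant diffeomorphism from $E$ onto $\{\re a>-\epsilon/2\}\subset M$ which preserves $a$, $\mu$ and $\varsigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We interpolate between a K\"ahler form and the semi-flat form, as in \cite{GW}. For $q\ne0$ put
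\[
\varphi_0=-\frac{(\log|p|)^2}{\log|q|},\qquad
\varphi_1=\log\sum_{k\in\Z+1/2}|q|^{k^2-1/4}|p|^{-2k}.
\]
Both satisfy $\varphi\circ\sh=\varphi-\log|qp^2|$. In the chart $(u,v)$,
\[
\varphi_1+\log|u|=\log\sum_{k\in\Z}|u|^{k^2-k}|v|^{k^2+k}=|u|^2+|v|^2+\cdots .
\]
The sum is a sum of squared absolute values of monomials, among which are $1,u,v$. So this function is smooth and strictly plurisubharmonic. In a small ball about the origin, replace it by its regularized maximum with $\delta+(|u|^2+|v|^2)/(2|1-q|)$, for a very small $\delta>0$. Modify $\varphi_1$ at the other nodes by translation. Let $\chi(q)\in[0,1]$ be a cutoff function, equal to $1$ near $0$ and supported in $|q|<\frac12$. Put
\[
\varphi=\chi\varphi_1+(1-\chi)\varphi_0,\qquad
\omega_E=\frac{\ii}{2\pi}\partial\bar\partial\varphi,\qquad
\mu=-\frac12\,\frac{\partial\varphi}{\partial\log|p|}.
\]
Then $\omega_E$ and $\mu$ extend smoothly across $q=0$. Both potentials are strictly subharmonic on the smooth fibers, and (1) follows. If $\re a\ge\frac14$, then $|q|>\frac12$ and $\varphi=\varphi_0$. There $p=e^{2\pi\ii(\alpha+\mu\tau)}$ with $\alpha$ real, and $\omega_E=d\alpha\wedge d\mu$. This gives (2).

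By (1), $\mu$ has positive derivative along every nontrivial orbit of $\ii\R$. So $(a,\mu)$ satisfies (M1) over $\Sigma=\{\re a>-\epsilon/2\}\times\T$. It satisfies (M2) in the coordinates $(u_1,u_2)=\sqrt{\pi/(1-q)}\,(u,v)$. Thus $E$ and $M$ are isomorphic over a small ball $\Sigma_0$ about $o$. The obstruction to extending this to an isomorphism of circle bundles over $\Sigma\setminus o$ lies in $H^2(\Sigma\setminus o,\Sigma_0\setminus o;\Z)=H^2(\Sigma,\Sigma_0;\Z)=0$. The two sections then differ by a smooth map $\{\re a\ge\frac14\}\times\T\to\T$. This map extends to $\Sigma$, and we correct the isomorphism by the extension.
\end{proof}

\subsection{Periods}
Let $V=\Hom(\Lambda,\C)$, with coordinates $z_j=z(e_j)$ and the symplectic form dual to $\omega$. The Hamiltonian vector field of $z_i$, $i\in\Gamma$, is a multiple of the constant vector $b_i\in V$. Given constants $\kappa_i\in\C^*$, put $\alpha_i=1+\kappa_iz_i$ and
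\begin{align*}
\Omega&=\{z\in V\mid\re(\alpha_i+\alpha_j)>0\text{ whenever }i\sim j\},\\
\Omega_I&=\{z\in\Omega\mid\re\alpha_j>0\text{ for }j\in\Gamma\setminus I\}.
\end{align*}
These sets are convex and contain $0$. The $\Omega_I$ cover $\Omega$, and $\Omega_I\cap\Omega_J=\Omega_{I\cap J}$. Allow $\epsilon$ in \eqref{tau} to be complex. The formula
\[
\phi_i^\epsilon(z)=z+\Bigl(\kappa_i^{-1}\int_1^{\alpha_i(z)}\tau(a)\,da\Bigr)b_i
\]
is holomorphic in $(z,\epsilon)$ near $\{\re\alpha_i>0\}\times\{0\}$, and $\phi_i^0=\mathrm{id}$. The map $\phi_i^\epsilon$ is symplectic, since it is the time one flow of a function of $z_i$. For $i,j\in I$ it preserves $z_j$. So the $\phi_i^\epsilon$ with $i\in I$ commute, and we write $\phi_I^\epsilon$ for their composition.

\begin{lemma}\label{cousin}
There are maps $g_I^\epsilon(z)\in V$, holomorphic in $(z,\epsilon)$ near $\Omega_I\times\{0\}$ and symplectic for each $\epsilon$, such that $g_I^0=\mathrm{id}$ and
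\[
g_J^\epsilon=\phi^\epsilon_{I\setminus J}\circ g_I^\epsilon\quad\text{near }\Omega_J\times\{0\},\text{ for }J\subset I.
\]
\end{lemma}

\begin{proof}
The maps $(\phi^\epsilon_{I\setminus J})^{-1}\circ\phi^\epsilon_{J\setminus I}$ are defined near $\Omega_{I\cap J}\times\{0\}$. Near $\Omega_\emptyset\times\{0\}$ they equal $(\phi_I^\epsilon)^{-1}\circ\phi_J^\epsilon$, so they form a cocycle by analytic continuation. Use them to glue the germs of $V\times\C$ along the sets $\Omega_I\times\{0\}$. The result is a germ of a complex manifold along $\Omega$, with a submersion $\epsilon$ whose zero fiber is $\Omega$, and with a symplectic form on the fibers of $\epsilon$.

A Stein submanifold of a complex manifold is a holomorphic retract of a neighborhood \cite[Corollary 1]{Siu}. Such a retraction, together with $\epsilon$, identifies our germ with the germ of $\Omega\times\C$. The fiberwise forms become a holomorphic family $\sigma_\epsilon$ of symplectic forms. We may assume that their domains are star-shaped about $0$. The Poincar\'e lemma then gives holomorphic primitives of $\partial_\epsilon\sigma_\epsilon$, and Moser's argument changes the identification so that $\sigma_\epsilon=\sigma_0$. Let $g_I^\epsilon$ be this identification, read in the chart indexed by $I$.
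\end{proof}

Identify $\R^N$ with $\C^d$ by $w_k=t_{2k-1}-\ii t_{2k}$. For $i\in\Gamma$ put $k(i)=\lceil i/2\rceil$, and let $\lambda_i=1$ for odd $i$ and $\lambda_i=\ii$ for even $i$. Then
\begin{equation}\label{linear}
1-t_i+\ii\ell_i^1(t)=1-\lambda_iw_{k(i)} .
\end{equation}
The open sets
\[
G_{\eta,I}=\{t\in G_\eta\mid t_i>\tfrac7{10}\ (i\in I),\ t_j<\tfrac34\ (j\in\Gamma\setminus I)\}
\]
cover $G_\eta$, and $G_{\eta,I}\cap G_{\eta,J}\subset G_{\eta,I\cap J}$. Also $G_{\eta,I}\subset U_I$.

\begin{proposition}\label{periods}
For some $0<\epsilon<\frac14$ there are a bounded pseudoconvex domain $B\subset\C^d$, a diffeomorphism $\psi:B\to G_{\epsilon/2}$, and closed holomorphic $1$-forms $\Pi_I(\theta)$ on $B_I=\psi^{-1}(G_{\epsilon/2,I})$, depending linearly on $\theta\in\R^N$, with the following properties. We write $a_i$ for $a_i\circ\psi$.
\begin{enumerate}
\item For $i\in I$ the function $a_i$ is holomorphic on $B_I$, and $da_i=\kappa_i\Pi_I(e_i)$ for a constant $\kappa_i\ne0$.
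\item At each $w\in B_I$ the map $\Pi_I:\R^N\to T_w^*B$ is bijective. The induced complex structure $\sJ$ on $\R^N$ is compatible with $\omega$, that is, $\omega(\cdot,\sJ\cdot)$ is symmetric and positive definite.
\item For $J\subset I$, on $B_I\cap B_J$ we have
\[
\Pi_J(\theta)=\Pi_I(\theta)+\sum_{i\in I\setminus J}b_i(\theta)\,\tau(a_i)\,\Pi_I(e_i).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a linear approximation.} By Lemma \ref{form}(1), $\R^N$ is an orthogonal sum of symplectic planes, the first $k$ of which span $\langle e_1,\dots,e_{2k}\rangle$. Choose a compatible complex structure on each plane, and let $\sJ_0$ be their sum. Then $e_1,e_3,\dots,e_{2k-1}$ is a complex basis of $\langle e_1,\dots,e_{2k}\rangle$. The $\sJ_0$-linear maps $\R^N\to\C$ form a Lagrangian subspace of $V$. For $R>0$, parametrize it by $\iota:\C^d\to V$, where $\iota(w)(e_{2k-1})=R^kw_k$. Then $\iota(w)(e_{2k})$ is a fixed linear combination of $Rw_1,\dots,R^kw_k$ whose last coefficient is nonzero. So we can choose $\kappa_i$, depending on $R$, such that
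\[
\alpha_i\circ\iota\longrightarrow1-\lambda_iw_{k(i)}\quad\text{as }R\to\infty .
\]

\emph{Step 2: the forms.} Let $G'$ be a bounded convex open neighborhood of $\overline G$ on whose closure $|t_i|+|t_j|<\frac98$ for $i\sim j$. Put $G'_I=\{t\in G'\mid t_j<\frac78\text{ for }j\in\Gamma\setminus I\}$. For large $R$, $\iota$ maps the closure of $G'_I$ into $\Omega_I$. For fixed $R$ and small $\epsilon>0$, the maps $\iota_I=g_I^\epsilon\circ\iota$ are therefore defined on $G'_I$. They are Lagrangian immersions, and they tend to $\iota$ with all derivatives as $\epsilon\to0$. Let $\Pi_I(\theta)$ be the differential of the function $w\mapsto\iota_I(w)(\theta)$. The formula in (3), with $\tilde a_i=\alpha_i\circ\iota_I$ in place of $a_i$, is the derivative of the identity in Lemma \ref{cousin}.

The kernel of the complexification $\Pi_I:\C^N\to T^*_w\C^d$ is the annihilator of a Lagrangian subspace, so it is Lagrangian. This says that $\sJ$ preserves $\omega$. Bijectivity and positivity hold for $\epsilon=0$, where $\sJ=\sJ_0$, and hence for small $\epsilon$. This proves (2).

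\emph{Step 3: the base.} For $i\in I$ the function $\tilde a_i$ does not depend on $I$, because $\phi^\epsilon_j$ preserves $z_i$ for $j\in I$. It is thus a holomorphic function on $G'\cap\{t_i>\frac12\}$, which is covered by the $G'_I$ with $i\in I$. Let $\chi$ be a smooth function which is $0$ near $(-\infty,\frac12]$ and $1$ on $[\frac23,\infty)$. Define $\psi:G'\to\C^d$ by
\[
\psi_k(w)=w_k-\sum_{i\in\Gamma,\ k(i)=k}\chi(t_i)\,\lambda_i^{-1}\bigl(\tilde a_i-(1-\lambda_iw_k)\bigr).
\]
If $2k-1$ and $2k$ are both mutable, they are adjacent by Lemma \ref{form}(1). So where $t_i\ge\frac23$, the $i$-th term is the only one in its sum, and
\begin{equation}\label{match}
1-\lambda_i\psi_{k(i)}=\tilde a_i .
\end{equation}
Taking first $R$ large and then $\epsilon$ small, we make $\psi$ as close to the identity in $C^2$ as we like. Then $\psi$ is an embedding whose image contains $\overline G$, and $\rho\circ\psi$ is convex. Put $B=\psi^{-1}(G_{\epsilon/2})$. We have $B_I\subset G'_I$. By \eqref{affine}, \eqref{linear} and \eqref{match}, $a_i\circ\psi=\tilde a_i$ on $B_I$ for $i\in I$. This proves (1) and (3). Near each boundary point, $B$ is the intersection of the convex set $\psi^{-1}(G)$ with some of the sets $\{\re\tilde a_i>-\epsilon/2\}$. So $B$ is locally pseudoconvex, and hence pseudoconvex.
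\end{proof}

\subsection{The total space}
Fix $\epsilon$ as in Proposition \ref{periods}, and take $\gamma=\epsilon/2\pi$ and $\eta=\epsilon/2$. Put
\[
Y=h^{-1}(G_\eta)\subset Z(\ell^1).
\]
We identify $G_\eta$ with $B$ through $\psi$. Since $\re a_i>-\eta$ on $G_\eta$, Lemma \ref{tate}(3) lets us replace $M$ by $E$ in the description \eqref{model}, \eqref{glue} of $Y$.

\begin{theorem}\label{lagr}
The manifold $Y$ has a complex structure, a K\"ahler form and a holomorphic symplectic form, for which $h:Y\to B$ is a holomorphic Lagrangian fibration with a section. All fibers have dimension $d$, and the smooth fibers are abelian varieties.
\end{theorem}

\begin{proof}
\emph{Step 1: local quotients.} Consider the complex manifold
\[
\widetilde Q_I=\{(w,\xi,m)\mid w\in B_I,\ \xi\in T_w^*B,\ m\in\widetilde E^I,\ a(m_i)=a_i(w)\}.
\]
The group $\Lambda\times\C^I$ acts holomorphically over $B_I$ by
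\[
(\lambda,\zeta)\cdot(\xi,m_i)=\Bigl(\xi+\Pi_I(\lambda)-\sum_{i\in I}\zeta_i\Pi_I(e_i),\ \ \zeta_i\cdot\sh^{b_i(\lambda)}m_i\Bigr).
\]
The action of $\Lambda$ is free and proper. Since $b_i(e_j)=0$ for $i,j\in I$, the group $(\C/\Z)^I$ acts on $Q_I=\widetilde Q_I/\Lambda$. Write $\xi=\Pi_I(\theta)$ with $\theta\in\R^N$, and define $\Phi:Q_I\to\R^I$ by
\[
\Phi_i=c_i\bigl(\mu(m_i)-b_i(\theta)\bigr).
\]
Along an orbit of $\ii\R^I$, the Jacobian matrix of $\Phi$ is the sum of the fixed positive definite matrix $(\omega(e_i,\sJ e_j))_{i,j\in I}$ and a nonnegative diagonal matrix. So $\Phi$ maps each such orbit diffeomorphically onto $\R^I$, and $Q_I\cong\Phi^{-1}(0)\times\ii\R^I$. The compact torus $\T^I$ acts freely, since it translates $\theta$. Hence $(\C/\Z)^I$ acts freely and properly, and
\[
Q_I/(\C/\Z)^I=\Phi^{-1}(0)/\T^I=h^{-1}(B_I)
\]
by \eqref{model}. This makes $h^{-1}(B_I)$ a complex manifold over $B_I$.

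\emph{Step 2: gluing.} Let $J\subset I$. Over $B_I\cap B_J$ define a holomorphic map $\widetilde Q_J\to\widetilde Q_I$ by setting $p_i=p(m_i)=1$ for $i\in I\setminus J$. By Proposition \ref{periods}(3) it descends to the quotients. Acting by $\zeta_i=b_i(\theta)\tau(a_i)$, $i\in I\setminus J$, moves the image of $(\Pi_J(\theta),m_J)$ to the point
\[
\xi=\Pi_I(\theta),\qquad m_J,\qquad p_i=e^{2\pi\ii b_i(\theta)\tau(a_i)}\ \ (i\in I\setminus J).
\]
By Lemma \ref{tate}(2), the induced map is exactly \eqref{glue}. Since $B_I\cap B_J\subset B_{I\cap J}$ for all $I$ and $J$, the complex structures agree on all overlaps. The equations $\xi=0$, $p_i=1$ define a holomorphic section.

\emph{Step 3: the K\"ahler form.} View $\omega$ as a constant $2$-form in the variable $\theta$ on $T^*B_I$. It has type $(1,1)$, because its kernel is tangent to the holomorphic sections $\Pi_I(\theta)$ and $\sJ$ preserves $\omega$. Hence
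\[
\omega+\sum_{i\in I}c_i\,m_i^*\omega_E
\]
is a closed $(1,1)$-form on $Q_I$. It is positive on vectors which project to zero in $B_I$, and $\Phi$ is a moment map for $\T^I$. Locally over the base, adding a large multiple of the Euclidean form makes it K\"ahler near $\Phi^{-1}(0)$, with the same moment map. K\"ahler reduction shows that it induces a closed $(1,1)$-form on $h^{-1}(B_I)$ which is positive on $\ker dh$.

These forms glue, because $\varsigma^*\omega_E=0$. Since $h$ is proper and $B$ is pseudoconvex, we get a K\"ahler form on $Y$ by adding $h^*(\ii\partial\bar\partial\varphi)$ for a sufficiently convex plurisubharmonic exhaustion $\varphi$ of $B$. The smooth fibers are complex tori, polarized by the integral form $\omega$.

\emph{Step 4: the symplectic form.} Let $\sigma_{\mathrm{can}}$ be the differential of the tautological $1$-form on $T^*B$. On $\widetilde Q_I$ put
\[
\sigma_I=\sigma_{\mathrm{can}}+\frac1{2\pi\ii}\sum_{i\in I}d\log p_i\wedge\Pi_I(e_i).
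\]
By Proposition \ref{periods}(1) and the identity $d\log p\wedge dq=du\wedge dv$, each summand is the pullback of a holomorphic symplectic form on $\widetilde E$. Where all $a_i\ne0$, the form $\sigma_I$ is the pullback of $\sigma_{\mathrm{can}}$ under the locally defined map
\[
\xi+\frac1{2\pi\ii}\sum_{i\in I}(\log p_i)\,\Pi_I(e_i).
\]
This map is constant along the orbits of $\C^I$, and $\Lambda$ changes it by closed $1$-forms. So $\sigma_I$ descends to $h^{-1}(B_I)$. The resulting forms are compatible with the maps of Step 2.

Take local coordinates $((a_i)_{i\in I},w')$ on $B_I$. The locus where $\xi$ lies in the span of the $dw'$ is a slice for $\C^I$. It is an open subset of $\widetilde E^I\times T^*\C^{d-|I|}$, with a product symplectic form and the product projection. So the form is nondegenerate, and all fibers are Lagrangian of dimension $d$.
\end{proof}

\section{Construction of diffeomorphisms}
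We now compare $X$ with the model $Z(\gamma b)$, and that model with $Y$.

\subsection{The cluster variety}
\begin{proposition}\label{homeo}
For any exchange matrix there is a homeomorphism $Z(\gamma b)\cong X$, which is a diffeomorphism in full rank. It maps $A^p$ into $X^p$, and the restriction $H^*(X^p)\to H^*(A^p)$ is an isomorphism.
\end{proposition}

\begin{proof}
Define $Z_I\to X_I$ by $x_j=e^{-t_j+2\pi\ii\theta_j}$ for $j\notin I$, and
\[
x_i=e^{-r_i(t)+2\pi\ii\theta_i}\,u(m_i),\qquad\check x_i=e^{r_i(t)-2\pi\ii\theta_i}\,v(m_i)\qquad(i\in I).
\]
The equations \eqref{model} give $y(m_i)=x^{b_i}$, so the image lies in $X_I$. To invert the map, read off $t_j$ and $\theta_j$ for $j\notin I$, normalize $\theta_i=0$ for $i\in I$, solve for $m_i$, and put $t_i=r_i(t)-\re a(m_i)$. This is possible because $r_i$ depends only on the $t_j$ with $j\notin I$. So $Z_I\cong X_I$, smoothly in full rank. By (M3) these maps are compatible with \eqref{glue}, and they give a local isomorphism $Z(\gamma b)\to X$.

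We check that it is bijective. For $x\in X$ let $t^x=(-\log|x_j|)_j$. With the convention $\beta(\infty)=\infty$, the set $I(t^x)$ is still defined. It is an anticlique which contains every $i$ with $x_i=0$. Suppose that a point of $Z_I$ over $t$ maps to $x\in X_I$. Then $t^x_j=t_j$ for $j\notin I$. For $i\in I$, the conditions $i\in I(t)$ and $i\in I(t^x)$ both say that $|u(m_i)|\le e^{1/4}$. Suppose that they hold for all $i\in I$. Then an index adjacent to $I$ lies in neither set, and for any other index the two conditions are identical. So $I(t)=I$ if and only if $I(t^x)=I$. Our map thus sends $\{I(t)=I\}\subset Z(\gamma b)$ bijectively onto $\{I(t^x)=I\}\subset X$ for each $I$.

By Lemma \ref{local} and (S1) in the coordinates \eqref{coords}, the restriction from $X_I\cong Z_I$ to $h^{-1}(K_I)=h_I^{-1}(K_I)$ is an isomorphism on cohomology. The last assertion now follows from (S2).
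\end{proof}

\subsection{The Lagrangian fibration}
\begin{proposition}\label{diffeo}
In the setting of Section \ref{holo} there is a diffeomorphism $Z(\gamma b)\to Y$ whose restriction to $A$ is homotopic to the inclusion $A\subset Y$.
\end{proposition}

\begin{proof}
Rescale $\gamma b_i$ to $c_ib_i=\omega(e_i,\cdot)$, and then follow the path of Lemma \ref{form}(2). This gives a smooth path $\ell^s$, $s\in[0,1]$, of admissible families from $\gamma b$ to $\ell^1$. The manifolds
\[
Z^s=\{z\in Z(\ell^s)\mid s\cdot h(z)\in G_\eta\}
\]
are the fibers of a submersion onto $[0,1]$. We have $Z^0=Z(\gamma b)$ and $Z^1=Y$, and $A$ is embedded in every $Z^s$, continuously in $s$.

Let $\beta_1$ be a smooth nondecreasing function on $(-\infty,1+\eta)$ which vanishes on $(-\infty,0]$ and tends to infinity at $1+\eta$. Then
\[
\varrho(t)=\frac1{N^2+1-\rho(t)}+\sum_{i\in\Gamma}\beta_1(t_i)
\]
is a positive exhaustion of $G_\eta$. It satisfies $t_j\partial_j\varrho\ge0$, since $\rho$ is a polynomial in the $t_j^2$ with nonnegative coefficients. The function $\Theta=|t|^2+\varrho(st)$, where $t=h(z)$, is proper on the total space of the family. The image of $dh$ contains the tangent spaces of the strata. So by Lemma \ref{crit}, all critical points of $\Theta|_{Z^s}$ lie over the points $1_I$, and hence in $A$.

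Choose $c$ larger than all values of $\Theta$ on $A\times[0,1]$. A gradient flow gives a diffeomorphism from $Z^s$ to $Z^s\cap\{\Theta<c\}$ which fixes $A$. By Ehresmann's theorem, the compact manifolds with boundary $Z^s\cap\{\Theta\le c\}$ form a trivial family. Transport from $s=0$ to $s=1$ gives the diffeomorphism. Transporting the inclusions $A\subset Z^s$ to $s=1$ gives the homotopy.
\end{proof}

\section{The $P=W$ identities}
In this section $X$ is the variety attached in Section \ref{defs} to an arbitrary exchange matrix. Recall that it is the cluster variety when the seed is acyclic.

\subsection{Real fibrations}
\begin{theorem}\label{real}
The map $h:X\cong Z(\gamma b)\to\R^N$ satisfies \eqref{PW} for both middle perversities. If $\Gamma$ is an anticlique, so does the fibration
\[
\bigl((|x_i|^2-|\check x_i|^2)_{i\in\Gamma},\ (\log|x_j|)_{j\notin\Gamma}\bigr)
\]
of \cite{Z3}.
\end{theorem}

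\begin{proof}
Propositions \ref{weight} and \ref{homeo} give
\begin{equation}\label{flag}
W_{2k}H^j(X)=W_{2k+1}H^j(X)=\ker\{H^j(X)\to H^j(A^{j-k-1})\}.
\end{equation}
By Proposition \ref{perverse}, this is $P_kH^j(X)$.

If $\Gamma$ is an anticlique, then $X=X_\Gamma$, $r_i=1$, and $h$ has components $1-F(m_i)$ and $-\log|x_j|$. Moving points along the orbits $(e^ru,e^{-r}v,y)$ gives a $\T$-equivariant homeomorphism of $M$ which carries $F$ to $\nu$. Convex combinations of $F$ and $\nu$ give an isotopy to the identity which preserves $y$. So the two fibrations differ by an affine automorphism of $\R^N$ and a homeomorphism of $X$ isotopic to the identity. They have the same perverse filtration.
\end{proof}

\subsection{Holomorphic fibrations}
\begin{theorem}\label{main}
Conditions (1), (2) and (3) of Theorem \ref{A} are equivalent for $X$.
\end{theorem}

\begin{proof}
Assume (1). Let $h:Y\to B$ be the fibration of Theorem \ref{lagr}. Its base is diffeomorphic to the convex set $G_\eta$. Let $f:X\to Y$ be the diffeomorphism given by Propositions \ref{homeo} and \ref{diffeo}. The perverse filtration of $Y$ is computed by Proposition \ref{perverse}, and the weight filtration of $X$ by \eqref{flag}. Since $f$ commutes with the inclusions of $A$ up to homotopy, \eqref{PW} holds. This proves (3), which implies (2).

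Assume (2), and let $r$ be the dimension of the fibers. Let $T=\T^N$ be the compact torus in $X^0=(\C^*)^N$. By Proposition \ref{weight},
\[
W_{2j-2}H^j(X)=\ker\{H^j(X)\to H^j(T)\}.
\]
Classes in $P_{2r-1}H^{2r}(Y)$ vanish on a general fiber. So the $r$-th power of a K\"ahler class does not lie in $P_{2r-1}=W_{4r-2}$. The restriction of the K\"ahler class to $T$ is therefore a skew form $\omega$ on $\R^N$ with $\omega^r\ne0$.

At a point of $T_I$, the tangent space of $X$ contains those of $S_I^+$ and $S_I^-$. As $X$ is smooth, $2|I|+\dim T_I\le N$ whenever $T_I\ne\emptyset$. Then \eqref{graded} gives $H^{N+1}(X,X^0)=0$, so $H^N(X)\to H^N(T)$ is onto and the weight $2N$ occurs. On the other hand $P_{2r}=H^*(Y)$, because $Rh_*\Q$ lives in degrees $\le2r$. Hence $N\le2r$. It follows that $N=2r$ and that $\omega$ is nondegenerate.

Let $i\in\Gamma$ and let $\lambda\in\Lambda$ satisfy $b_i(\lambda)=0$. Choose $\theta\in T$ with $b_i(\theta)=\frac12$. On the $2$-torus $(s_1,s_2)\mapsto\theta+s_1e_i+s_2\lambda$ we have $\check x_i=0$. Shrinking $x_i$ to $0$ inside $X_{\{i\}}$ deforms it to a map independent of $s_1$. So $\omega(e_i,\lambda)=0$, and $\omega(e_i,\cdot)$ is a multiple of $b_i$. Since $\omega$ is nondegenerate, the $b_i$ are linearly independent. This proves (1).
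\end{proof}

\subsection{Dependence on the diffeomorphism}
For cluster surfaces, $W_2H^2$ is the image of $H^2_c$, so the choice of $f$ plays no role \cite[Section 5]{Z1}. In higher dimensions the choice matters.

\begin{proposition}\label{any}
For every $N\ge4$ there is an acyclic cluster variety of full rank and dimension $N$ with a self-diffeomorphism that does not preserve the weight filtration. For this variety, no fibration satisfies \eqref{PW} under all diffeomorphisms.
\end{proposition}

\begin{proof}
Take $X=S\times(\C^*)^{N-2}$, where $S=\{xx'=y^2+1,\ y\ne0\}$. The surface $S$ is homotopy equivalent to $S^1\vee S^2\vee S^2$, and $W_2H^2(S)$ is a line in $H^2(S)\cong\Q^2$; see \cite{LS1} and \cite[Section 2.1]{Z1}. It is stably parallelizable, and it is the interior of a compact manifold $\overline S$ with handles of index at most $2$.

We use Wall's classification of thickenings in the stable range \cite[Section 5]{Wa}. Consider simple homotopy equivalences from a fixed finite $2$-complex to compact $6$-manifolds whose boundary inclusion is an isomorphism on $\pi_1$. Up to diffeomorphism and homotopy, these are classified by the pullback of the stable tangent bundle. The Whitehead group of $\Z$ vanishes, so every self-homotopy equivalence of $\overline S\times D^2$ is homotopic to a diffeomorphism. Hence diffeomorphisms of $S\times\R^2$ realize all of $\mathrm{GL}_2(\Z)$ on $H^2(S)$, and one of them moves the line $W_2H^2(S)$. Finally, $S\times\R^2$ is a smooth factor of $X$, and $W_2H^2(X)=W_2H^2(S)$.
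\end{proof}

For a non-acyclic seed, the affine cluster variety can have points at which two adjacent variables vanish. Our construction omits these points. We expect that they can be included, but we have not proved this.

\begin{conjecture}
Every locally acyclic cluster variety of full rank and even dimension is diffeomorphic to the total space of a K\"ahler holomorphic Lagrangian fibration for which \eqref{PW} holds.
\end{conjecture}

\end{document}
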